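\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\ratio}{\mathsf{R}}
\newcommand{\E}{\mathbb{E}}

\title{Randomization in Preemptive Interval Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the order of the optimal randomized competitive ratio for online weighted interval scheduling with preemption. Jobs arrive over time at a single machine and must be started at once or lost. A running job may be aborted, in which case it earns nothing. Our algorithms are based on regularity, the property that Ghasemi, Seddighin, and Seddighin used to implement randomized voting rules online. We obtain results in two frameworks:
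\begin{itemize}
\item \textbf{General Framework:} Let $k$ be the ratio between the largest and smallest value, let $\Delta$ be the ratio between the largest and smallest length, and let $\mu=\min\{k,\Delta\}$. Canetti and Irani (STOC 1995) placed the optimal ratio between $\Omega(\sqrt{\log\mu/\log\log\mu})$ and $O(\log\mu)$. We prove that it is $\Theta(\log\mu)$. When lengths are unrestricted, it is exactly $1+\ln k$, and a regular rule attains this ratio with no prior knowledge of the values.
\item \textbf{Equal-Length Framework:} For jobs of equal length and arbitrary values, the previous bounds were $1+\ln2\approx1.693$ and $2$. We show that neither is tight. A regular rule achieves $\frac32+\ln\frac32<1.906$, and no algorithm achieves less than $\frac{11}{8}+\frac12\ln2>1.721$.
\end{itemize}
\end{abstract}

\section{Introduction}

In interval scheduling, each job asks for exclusive use of a machine during a fixed period and offers a value in return. The goal is to serve a set of non-overlapping jobs of maximum total value. The problem models reservations, call admission, and real-time systems under overload \cite{kolen}. Offline, it is solved by a simple dynamic program. Online, a job becomes known only at the moment it must start.

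A scheduler can correct an earlier decision through \emph{preemption}: it aborts the running job and starts the new one. When all values are equal, preemption allows an online algorithm to be optimal \cite{faigle,carlisle}. When values and lengths are arbitrary, Woeginger \cite{woeginger} showed that no deterministic algorithm has a bounded competitive ratio.

Canetti and Irani \cite{canetti} studied what can be achieved by combining preemption with randomization. They proved a lower bound of $\Omega(\sqrt{\log\mu/\log\log\mu})$ and an upper bound of $O(\log\mu)$, where $\mu$ is the smaller of the value ratio and the length ratio. A separate line of work considers jobs of equal length. There, the optimal deterministic ratio is $4$ \cite{woeginger}, while for randomized algorithms Epstein and Levin \cite{epstein} proved a lower bound of $1+\ln2$ and Fung, Poon, and Zheng \cite{fung} gave an upper bound of $2$. To the best of our knowledge, none of these four randomized bounds has been improved since.

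Here we close the gap of Canetti and Irani, and narrow the equal-length gap from both sides, by working with \textbf{regular rules}.

\subsection{Regularity}

Ghasemi, Seddighin, and Seddighin \cite{ghasemi} recently considered elections in which candidates arrive one at a time and a discarded candidate never returns. They call a randomized voting rule regular if an arrival never raises the winning probability of an earlier candidate. Their key observation is that such a rule can be run online without loss: when the probability of the incumbent falls from $q$ to $q'$, keep the incumbent with probability $q'/q$.

A machine with preemption also holds a single incumbent, so the same idea applies. To design a randomized scheduler, it suffices to give every job a weight that never increases, and to keep the total weight of the active jobs small. For example, suppose that a lottery over the active jobs has been chosen, and a far more valuable job arrives. We may lower the old weights in any pattern we like, and there is always a scheduler that follows the new lottery exactly. This freedom lets us dispense with prior knowledge of $k$, and it is what takes us below the ratio $2$ for equal lengths.

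\begin{remark}
The two models differ in their objectives. An election is judged by its final winner. A scheduler collects a value whenever its incumbent reaches the end of its interval, after which the machine is free. Hence the difficulty lies in dividing probability between jobs that end soon and jobs that pay more.
\end{remark}

\subsection{Our Results}

Let $\ratio(k,\Delta)$ denote the optimal randomized competitive ratio on instances with value ratio at most $k$ and length ratio at most $\Delta$.

In the general framework, we prove for $k,\Delta\ge2$ that
\[
\ratio(k,\Delta)=\Theta(\log\min\{k,\Delta\}),
\qquad
\ratio(k,\infty)=1+\ln k .
\]
The main new ingredient is the lower bound. It holds for any number of machines, and even when the value of a job is a fixed concave function of its length. The matching algorithms need no information about the instance in advance.

In the equal-length framework, we give an algorithm with ratio $\frac32+\ln\frac32$. This shows that the ratio $2$ is not optimal. The guarantee extends to all instances in which jobs end in the order of their arrival. We also raise the lower bound to $\frac{11}{8}+\frac12\ln2$. We do not determine the exact ratio in this framework.

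\section{Further Related Work}

The survey of Kolen et al.~\cite{kolen} gives an overview of interval scheduling. Lipton and Tomkins \cite{lipton} and Awerbuch et al.~\cite{awerbuch} studied the problem without preemption and introduced the technique of serving a randomly chosen class of jobs. Our upper bounds in the general framework are regular versions of this technique.

Randomized algorithms with constant ratios on restricted instances were developed by Seiden \cite{seiden}, Miyazawa and Erlebach \cite{miyazawa}, and Epstein and Levin \cite{epstein}. The algorithm of Fung, Poon, and Zheng \cite{fung} divides the jobs into consecutive groups and uses one random bit to serve either the odd or the even groups. They also show that no mixture of two deterministic algorithms beats $2$. We use their grouping as one component of our equal-length rule.

Regularity is a classical axiom of probabilistic choice; see Pattanaik and Peleg \cite{pattanaik} for its use in voting. Couplings related to the one in \cite{ghasemi} appear in reservoir sampling \cite{chao} and in the buyback problem \cite{ashwinkumar}.

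\section{Preliminaries}

An instance is a finite sequence of jobs. Job $j$ has a release time $r_j$, an end time $e_j>r_j$, and a value $v_j>0$. Its length is $e_j-r_j$, and it is \emph{active} during $[r_j,e_j)$, whether or not it is being served. We write $\OPT$ for the largest total value of a set of jobs with pairwise disjoint intervals.

\paragraph{Online setting.}
Jobs are presented one by one in order of release time, and the algorithm learns $e_j$ and $v_j$ at time $r_j$. It either rejects $j$ or starts it, aborting the running job if there is one. Rejected and aborted jobs are lost. The algorithm earns $v_j$ if it runs $j$ until $e_j$, and $\ALG$ denotes its total earnings. Jobs that end at time $t$ are completed before the arrivals at time $t$ are presented.

\paragraph{General and Equal-Length frameworks.}
In the general framework, the \emph{value ratio} of an instance is its largest value divided by its smallest, and the \emph{length ratio} is defined in the same way. In the equal-length framework, every job has length $1$ and values are unrestricted. An instance is \emph{agreeable} if end times are nondecreasing in the order of arrival. Every equal-length instance is agreeable.

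\paragraph{Competitive ratio.}
The instance is fixed independently of the algorithm's random choices. An algorithm is \emph{$R$-competitive} on a class of instances if there is a constant $\beta$ such that
\[
\E[\ALG]\ge \frac{\OPT}{R}-\beta
\]
on every instance in the class. Our upper bounds hold with $\beta=0$, and our lower bounds allow any $\beta$.

For the lower bounds we use the usual averaging argument. We construct random instances for which $\E[\OPT]$ tends to infinity, and bound $\E[\ALG]$ for every deterministic algorithm. The limit inferior of the quotient of these two bounds is then a lower bound for every randomized algorithm.

\section{General Framework}

We start with the lower bound. The adversary releases batches that contain one job of every length, and waits a random, heavy-tailed time between batches. In hindsight, the optimum can take the job that exactly fills each gap. We choose the values so that an online algorithm earns at most one unit per batch in expectation, no matter which job it runs or when it aborts.

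\begin{lemma}[General, randomized, lower bound]\label{lem:lower}
Let $\Delta\ge2$ be an integer, let $0<\alpha\le\frac12$, and let $h=\sum_{i=1}^{\Delta-1}1/i$. On instances with length ratio $\Delta$ and value ratio at most $e^{\alpha h}$, every randomized algorithm has competitive ratio at least
\[
1+\frac{\sin\pi\alpha}{\pi}\Bigl(h-\frac{\alpha\pi^2}{6}\Bigr).
\]
This remains true with any number of identical machines.
\end{lemma}

\begin{proof}
Define two sequences by
\[
\sum_{i\ge0}t_iz^i=(1-z)^{\alpha-1},
\qquad
\sum_{i\ge0}w_iz^i=(1-z)^{-\alpha}.
\]
Thus $t_0=w_0=1$, and for $i\ge1$,
\[
t_i=\prod_{j=1}^{i}\Bigl(1-\frac\alpha j\Bigr),
\qquad
w_i=\frac{\alpha}{i}\prod_{j=1}^{i-1}\Bigl(1+\frac\alpha j\Bigr).
\]
The product of the two series is $(1-z)^{-1}$, so
\begin{equation}\label{eq:convolution}
\sum_{i=0}^{x-1}t_i\,w_{x-1-i}=1\qquad\text{for every integer }x\ge1.
\end{equation}
Let $f(d)=\sum_{i=0}^{d-1}w_i$, with $f(0)=0$. For $d\ge1$, this is the coefficient of $z^{d-1}$ in $(1-z)^{-\alpha-1}$, which equals $\prod_{j=1}^{d-1}(1+\alpha/j)$. Hence $f(1)=1$ and $f(\Delta)\le e^{\alpha h}$. The function $f$ is increasing and concave, since the $w_i$ are positive and decreasing.

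\paragraph{The instance.}
A \emph{batch} consists of $\Delta$ jobs released together: for each $d\in\{1,\dots,\Delta\}$, one job of length $d$ and value $f(d)$. We release $N$ batches. Each is followed by an independent gap $G\in\{1,\dots,\Delta\}$ with
\[
\Pr[G>i]=t_i\qquad(0\le i<\Delta).
\]
This is a truncated Sibuya distribution \cite{sibuya}. Taking from every batch the job whose length equals the following gap gives
\begin{equation}\label{eq:opt}
\E[\OPT]\ge N\,\E[f(G)]=N\sum_{i=0}^{\Delta-1}t_iw_i .
\end{equation}

\paragraph{The algorithm's earnings.}
Write $y^+=\max\{y,0\}$. If the machine is running a job of value $v$ with remaining time $x$, define the potential
\[
\Psi=(v-f(x))^+,
\]
and let $\Psi=0$ if the machine is idle. A job has potential $0$ at its release. Consequently, starting or aborting a job never increases $\Psi$.

Suppose that, after a batch has been presented, the machine holds a job of value $v$ with remaining time $x\in\{1,\dots,\Delta\}$. The next gap $G$ is independent of $v$ and $x$. The value earned during the gap, plus the potential at its end, is at most
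\[
\bigl(v-f((x-G)^+)\bigr)^+\le\Psi+f(x)-f((x-G)^+).
\]
This covers both the case $G\ge x$, in which the job can be completed, and the case $G<x$. Moreover,
\[
f(x)-f((x-G)^+)=\sum_{i=0}^{x-1}w_{x-1-i}\,\mathbf 1[G>i],
\]
whose expectation is $1$ by \eqref{eq:convolution}. An idle machine earns nothing during the gap.

Therefore, earnings plus potential increase by at most $1$ per batch in expectation. After the last gap, at most one more job can be completed. We conclude that
\[
\E[\ALG]\le N+f(\Delta).
\]

\paragraph{The ratio.}
Letting $N\to\infty$ and using \eqref{eq:opt}, the competitive ratio is at least $\sum_{i<\Delta}t_iw_i$. For $i\ge1$, Euler's product for the sine gives
\[
t_iw_i=\frac\alpha i\Bigl(1-\frac\alpha i\Bigr)\prod_{j=1}^{i-1}\Bigl(1-\frac{\alpha^2}{j^2}\Bigr)
\ge\frac{\sin\pi\alpha}{\pi}\Bigl(\frac1i-\frac{\alpha}{i^2}\Bigr).
\]
Summing over $i$ and adding $t_0w_0=1$ proves the bound.

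With $m$ machines, release $m$ copies of every job. The bound on the optimum is multiplied by $m$, and the potential argument applies to each machine separately.
\end{proof}

\subsection{Regular Rules}

We now turn to algorithms. The next definition adapts regularity to scheduling. It is convenient to leave the weights unnormalized.

\begin{definition}[Regular rule]
A \emph{regular rule} is a deterministic online procedure that assigns a nonnegative weight $x_j$ to every active job $j$. Weights change only at arrivals, and the weight of a job never increases after its own arrival has been processed. The \emph{load} at a given time is the total weight of the active jobs. The rule is \emph{covering} if, on every instance,
\[
\sum_j v_jx_j^*\ge\OPT,
\]
where $x_j^*$ is the weight of $j$ just before it ends.
\end{definition}

Lemma~\ref{lem:convert} is the conversion of Ghasemi, Seddighin, and Seddighin \cite[Lemma~4]{ghasemi}, extended to allow an idle machine and jobs that end.

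\begin{algorithm}[H]
\caption{Running a regular rule: arrival of job $n$}
\label{alg:convert}
\begin{algorithmic}[1]
\STATE Update the weights, and let $Z$ be the largest load seen so far
\STATE $q'_j\gets x_j/Z$ for every active job $j$ \COMMENT{all zero if $Z=0$}
\IF{a job $j$ is running}
\STATE Keep it with probability $q'_j/q_j$, and otherwise abort it
\ENDIF
\IF{the machine is idle}
\STATE Start $n$ with probability $q'_n\big/\bigl(1-\sum_{j\ne n}q'_j\bigr)$ \COMMENT{sum over active jobs}
\ENDIF
\STATE $q_j\gets q'_j$ for every active job $j$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[General and Equal-Length, conversion]\label{lem:convert}
Given a covering regular rule, Algorithm~\ref{alg:convert} satisfies $\E[\ALG]\ge\OPT/L$ on every instance, where $L$ is the largest load of the rule on that instance.
\end{lemma}

\begin{proof}
The weights of earlier jobs do not increase and $Z$ does not decrease. Hence $q'_j\le q_j$ for every active $j\ne n$. Also, the numbers $q'_j$ sum to at most $1$ over the active jobs. Both probabilities in the algorithm therefore lie in $[0,1]$. A denominator vanishes only in an event of probability zero, as the following induction shows.

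We claim that each active job $j$ is running with probability $q_j$ at all times. The end of a job does not affect the probabilities of other jobs. When $n$ arrives, an earlier job $j$ is running afterwards with probability $q_j\cdot q'_j/q_j=q'_j$. The machine is thus idle before the last test with probability $1-\sum_{j\ne n}q'_j$, and $n$ is started with probability $q'_n$. This proves the claim.

Since $Z\le L$ throughout, job $j$ is completed with probability at least $x_j^*/L$. The covering property finishes the proof.
\end{proof}

Note that the algorithm does not need to know $L$. We apply the lemma to two rules, one for each parameter.

\begin{lemma}[General, randomized, value ratio]\label{lem:value}
There is a covering regular rule whose load is at most $1+\ln k$ on every instance with value ratio $k$.
\end{lemma}

\begin{proof}
For each $\theta>0$, simulate the following deterministic scheduler $A_\theta$, which is the unweighted algorithm of \cite{faigle,carlisle}. It ignores jobs of value less than $\theta$. It starts any other job if it is idle, or if the new job ends strictly earlier than the running one.

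Consider any disjoint jobs $j_1,j_2,\dots$ of value at least $\theta$, listed in time order. We claim that $A_\theta$ completes at least $i$ jobs by time $e_{j_i}$. By induction, it has completed $i-1$ jobs when $j_i$ arrives. Just after this arrival, it is running a job that ends no later than $j_i$. That job can be replaced only by one that ends earlier still, so another job is completed by time $e_{j_i}$.

Give each active job $j$ the weight
\[
x_j=\frac1{v_j}\int_0^\infty\mathbf 1[A_\theta\text{ is running }j]\,d\theta .
\]
No $A_\theta$ ever resumes a job, so the rule is regular. Only finitely many simulations are needed, since $A_\theta$ behaves identically for all $\theta$ between two consecutive values. Let $n(\theta)$ be the number of jobs of value at least $\theta$ in a fixed optimal schedule. By the claim,
\[
\sum_jv_jx_j^*=\int_0^\infty\#\{\text{jobs completed by }A_\theta\}\,d\theta\ge\int_0^\infty n(\theta)\,d\theta=\OPT .
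\]

Finally, let $v_{\min}$ be the smallest value in the instance. Each $A_\theta$ runs at most one job at a time, and that job has value at least $\max\{\theta,v_{\min}\}$. The load is therefore at most
\[
\int_0^{kv_{\min}}\frac{d\theta}{\max\{\theta,v_{\min}\}}=1+\ln k . \qedhere
\]
\end{proof}

The next lemma recovers the known logarithmic upper bound in terms of $\Delta$ \cite{canetti}. We include a proof for completeness.

\begin{lemma}[General, randomized, length ratio]\label{lem:length}
There is a covering regular rule whose load is at most $3\log_2\Delta+6$ on every instance with length ratio $\Delta$.
\end{lemma}

\begin{proof}
For integers $s$ and $a$, let group $(s,a)$ contain the jobs with length in $[2^s,2^{s+1})$ and release time in $[a2^s,(a+1)2^s)$. In each group, give weight $1$ to the most valuable job seen so far, breaking ties in favor of earlier arrivals, and weight $0$ to the others. This rule is regular.

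The jobs of a group overlap pairwise. An optimal schedule thus uses at most one job from each group, and the rule is covering. At any time, at most three groups with a given $s$ have active jobs, and at most $\log_2\Delta+2$ values of $s$ occur.
\end{proof}

Together, Lemmas~\ref{lem:lower}--\ref{lem:length} yield our main result.

\begin{corollary}[General, randomized, tight bounds]\label{cor:main}
For $k,\Delta\ge2$,
\[
\ratio(k,\Delta)=\Theta(\log\min\{k,\Delta\})
\qquad\text{and}\qquad
\ratio(k,\infty)=1+\ln k .
\]
For integer $\Delta\ge2$, we also have $\frac1\pi\ln\Delta\le\ratio(\infty,\Delta)\le3\log_2\Delta+6$.
\end{corollary}

\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:convert}, \ref{lem:value}, and~\ref{lem:length}. Choosing between the two algorithms with a fair coin gives at most twice the smaller ratio, without knowledge of $k$ or $\Delta$.

For the lower bounds, we may round $\Delta$ down to an integer. Apply Lemma~\ref{lem:lower} with $\alpha=\min\{\frac12,\frac{\ln k}{h}\}$, so that the value ratio is at most $k$. We have $\sin\pi\alpha\ge2\alpha$. Since $h\ge1$, we also have $h-\alpha\pi^2/6\ge h/6$. Finally, $h\ge\ln\Delta$. Hence
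\[
\ratio(k,\Delta)\ge1+\frac{\alpha h}{3\pi}\ge1+\frac1{3\pi}\min\Bigl\{\ln k,\ \frac12\ln\Delta\Bigr\}.
\]
If $k$ is fixed and $\Delta\to\infty$, then $\alpha\to0$ and $\alpha h=\ln k$ for all large $\Delta$. The bound of Lemma~\ref{lem:lower} then tends to $1+\ln k$. If the values are unrestricted, then $\alpha=\frac12$ gives $1+\frac h\pi-\frac{\pi}{12}\ge\frac1\pi\ln\Delta$.
\end{proof}

\section{Equal-Length Framework}

In this section, we show that the optimal randomized ratio for equal lengths lies strictly between $1+\ln2$ and $2$. We first give a regular rule for all agreeable instances.

The idea is to divide the optimal value into small portions and to pay for them in two ways. The portions that are held by jobs of relatively low value are paid for by the most valuable job of a group, as in \cite{fung}. The others are paid for directly, by putting a small weight on the job that holds them. These small weights are withdrawn gradually as more valuable jobs arrive, which regularity permits.

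\begin{definition}[Records and rounds]\label{def:rounds}
Let $c(t)$ be the optimal value of the jobs that end by time $t$, and let $p_j=c(r_j)+v_j$. Job $j$ is a \emph{record} if $p_j$ exceeds the $p$-value of every earlier job. If $p$ is the largest earlier $p$-value, or $0$ for the first job, then the record $j$ \emph{owns} the points of $(p,p_j]$.

The first record opens round $1$. Each later record joins the current round if the first job of that round is still active, and otherwise opens the next round.
\end{definition}

All of these notions can be computed online. The number $p_j$ is the best value of a schedule whose last job is $j$, so the owned intervals partition $(0,\OPT]$. In an agreeable instance, the jobs that have ended by time $t$ form a prefix of the input. Hence $c(t)$ is the $p$-value of the last record that has ended, or $0$ if there is none. In particular, every point owned by an active job is larger than $c(t)$.

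Let $(B_i,B_i+\ell_i]$ be the set of points owned so far by round $i$. We call $w$ the \emph{position} of the point $B_i+w$. Let $H_i$ be the largest value in round $i$ so far, with $H_i=0$ before the round opens.

\begin{definition}[Round rule]
A point of round $i$ at position $w$ is \emph{live} if
\[
\tfrac23H_i\le w\le\ell_i-\tfrac1{12}H_{i+1}.
\]
The weight of a record $j$ is the total length of its live points divided by $v_j$. In addition, the most valuable job of each round so far receives a \emph{bonus} weight of $\frac34$, with ties broken in favor of earlier arrivals. Jobs that are not records have weight $0$.
\end{definition}

\begin{lemma}[Equal-Length, randomized, upper bound]\label{lem:equal-upper}
On agreeable instances, the round rule is regular and covering, and its load is at most $\frac32+\ln\frac32$.
\end{lemma}

\begin{proof}
We verify the three properties in turn.

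\paragraph{Regularity.}
While round $i$ is receiving jobs, we have $H_{i+1}=0$, so the upper constraint on its points is vacuous. Afterwards, $\ell_i$ is fixed. Since $H_i$ and $H_{i+1}$ never decrease, a point that is not live never becomes live. A job can receive the bonus only on arrival. Hence no weight ever increases.

\paragraph{Covering.}
Let $H_i$ and $\ell_i$ denote their final values. A point that is live at the end of the input was live when its owner ended. The live points of round $i$ have total length at least $\ell_i-\frac23H_i-\frac1{12}H_{i+1}$, and the bonus contributes $\frac34H_i$. Since $\frac34=\frac23+\frac1{12}$,
\[
\sum_jv_jx_j^*\ge\sum_i\Bigl(\frac34H_i+\ell_i-\frac23H_i-\frac1{12}H_{i+1}\Bigr)\ge\sum_i\ell_i=\OPT .
\]

\paragraph{Load.}
The load can increase only when a record arrives. Consider the moment just after a record of round $i$ arrives, at time $t$. If $i\ge2$, the first job of round $i-1$ has already ended, and so have all jobs of earlier rounds. Thus only rounds $i-1$ and $i$ carry weight, and the bonuses contribute at most $\frac32$. It remains to bound the contribution of the live points by $\ln\frac32$.

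No job of round $i$ has ended yet, so $z=B_i-c(t)$ is nonnegative. Put $H=H_i$, and write $\ln^+y=\ln\max\{y,1\}$. If a job $j$ of round $i$ owns the point at position $w$, then
\[
v_j=p_j-c(r_j)\ge B_i+w-c(t)=w+z .
\]
In particular, $\ell_i+z\le H$. The live points of round $i$ therefore contribute at most
\begin{equation}\label{eq:new}
\int_{2H/3}^{\max\{2H/3,\,H-z\}}\frac{dw}{w+z}=\ln^+\frac{H}{\frac23H+z}.
\end{equation}
This is at most $\ln\frac32$, which settles the case $i=1$.

Now let $i\ge2$, and put $L=\ell_{i-1}$. The same argument, applied when the jobs of round $i-1$ arrived, shows that the owner of position $w$ in that round has value at least $w$. In particular, $H_{i-1}\ge L$. A live point of round $i-1$ whose owner is active satisfies
\[
w>L-z,\qquad w\ge\tfrac23L,\qquad w\le L-\tfrac1{12}H ,
\]
where the first inequality holds because the point exceeds $c(t)$ and $B_i=B_{i-1}+L$. Let $y=\min\{z,L/3\}$. These points contribute at most $\ln^+\frac{L-H/12}{L-y}$. The bound \eqref{eq:new} only increases if $z$ is replaced by $y$, so the total contribution of the live points is at most
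\[
\ln^+\frac{H}{\frac23H+y}+\ln^+\frac{L-\frac1{12}H}{L-y}.
\]
Each term is at most $\ln\frac32$, so we may assume that both are positive. Then $H/12<y\le L/3$, and we need to show that
\begin{equation}\label{eq:key}
H\Bigl(L-\frac H{12}\Bigr)\le\Bigl(H+\frac{3y}2\Bigr)(L-y).
\end{equation}
The right-hand side is concave in $y$, so it suffices to check the two endpoints. At $y=H/12$, the right-hand side is $\frac98$ times the left-hand side, which is positive. At $y=L/3$, the right-hand side minus the left-hand side equals
\[
\frac{L^2}{3}-\frac{HL}{3}+\frac{H^2}{12}=\frac{(H-2L)^2}{12}\ge0 .
\]
This proves \eqref{eq:key} and the lemma.
\end{proof}

Combining Lemma~\ref{lem:equal-upper} with Lemma~\ref{lem:convert} gives Corollary~\ref{cor:equal}.

\begin{corollary}[Equal-Length, randomized, upper bound]\label{cor:equal}
There is a randomized algorithm with competitive ratio at most $\frac32+\ln\frac32<1.906$ on all agreeable instances, and in particular on all equal-length instances.
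\end{corollary}

One may ask whether the ratio can be lowered all the way to $1+\ln2$. The next lemma shows that it cannot. As in \cite{woeginger,epstein}, the adversary releases sequences of overlapping jobs with increasing values. Our addition is to offer the largest value repeatedly while older jobs are ending.

\begin{lemma}[Equal-Length, randomized, lower bound]\label{lem:equal-lower}
On equal-length instances, every randomized algorithm has competitive ratio at least $\frac{11}8+\frac12\ln2>1.721$.
\end{lemma}

\begin{proof}
Fix positive integers $n$ and $K$. The input has at most $n$ phases, and phase $i$ has scale $H=2^{i-1}$. A phase consists of one or more steps. Its first step releases $K+1$ jobs in increasing order of value, with values evenly spaced from $H/2$ to $H$. Each later step releases one job of value $H$. Thus values are nondecreasing along the whole input.

After the releases of a step, we draw an independent \emph{mark} $V$ with
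\[
\Pr[V\ge u]=\frac{H}{4u}\qquad(u\ge H/4).
\]
If $V\ge H$, the input ends. Otherwise, the active jobs of value at most $V$ end before the next step, and all other active jobs remain active throughout its releases. The next step belongs to the same phase if $V<H/2$, and opens the next phase if $H/2\le V<H$. The input also ends when phase $n$ is over.

\paragraph{Realization with unit lengths.}
We use strictly increasing release times, and place those of the first step within an interval of length less than $1$. After a mark $V<H$, the jobs that must end form a prefix of the active jobs, and a job of value $H$ survives. We place the releases of the next step after all earlier releases, after the end times of this prefix, and before the end time of the first surviving job. This range is a nonempty open interval. The resulting release times depend only on marks that have already been drawn.

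\paragraph{The algorithm's earnings.}
Suppose the algorithm holds a job of value $v$ after the releases of a step. It can complete this job before the next step only if $V\ge v$, except when phase $n$ has just ended. Apart from that exception, it earns at most $H/4$ per step in expectation.

Each step ends its phase with probability $\frac12$, so a phase has two steps in expectation. The last mark $W_i$ of phase $i$ is independent of the earlier marks of the phase, and satisfies
\[
\Pr[W_i\ge u]=\frac{H}{2u}\qquad(u\ge H/2).
\]
In particular, $W_i\ge H$ with probability $\frac12$, so phase $i$ is reached with probability $2^{-(i-1)}=1/H$. Each phase thus contributes at most $\frac12$ to $\E[\ALG]$. The exception contributes at most $1$, and therefore
\[
\E[\ALG]\le\frac n2+1 .
\]

\paragraph{The optimum.}
In this paragraph, values are rounded down to the grid of their phase. This loses at most $H/(2K)$ per phase reached, and hence at most $n/(2K)$ in expectation.

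From the first step of each phase $i$ that is reached, select the job of value $\min\{W_i,H\}$. It ends before the next phase begins, so the selected jobs are disjoint. Conditional on reaching phase $i$,
\[
\E[\min\{W_i,H\}]=\frac H2+\int_{H/2}^H\frac{H}{2u}\,du=\frac H2(1+\ln2).
\]

We can improve this schedule if the input ends in a phase $i\ge2$ with $W_i\ge H$. Let $M<H/2$ be the largest of the other marks of phase $i$, with $M=0$ if there are none. If $M>W_{i-1}$, select instead the job of value $M$ from the first step of phase $i-1$, and the job of value $H$ from the last step of phase $i$. The former ends before the latter is released. The total value increases by $(M-W_{i-1})^+$.

Conditional on reaching phase $i$, the variables $W_{i-1}$, $M$, and $W_i$ are independent. For $H/4\le u\le H/2$, we have
\[
\Pr[W_{i-1}<u]=2-\frac{H}{2u},
\qquad
\Pr[M>u]=1-\frac{2u}{H}.
\]
The first formula holds because $W_{i-1}$ is conditioned to be less than $H/2$. The second is the probability that the first mark exceeding $u$ in phase $i$ is less than $H/2$. The conditional expected improvement is therefore
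\[
\frac12\int_{H/4}^{H/2}\Bigl(2-\frac H{2u}\Bigr)\Bigl(1-\frac{2u}H\Bigr)du=\frac H2\Bigl(\frac38-\frac{\ln2}2\Bigr).
\]
Weighting each phase by its probability $1/H$, we obtain
\[
\E[\OPT]\ge\frac n2(1+\ln2)+\frac{n-1}2\Bigl(\frac38-\frac{\ln2}2\Bigr)-\frac n{2K}.
\]
Dividing by $n/2+1$ and letting $n$ and then $K$ tend to infinity completes the proof.
\end{proof}

\section{Conclusion}

We carried the regularity conversion from online voting over to preemptive interval scheduling. In the general framework, the optimal randomized ratio is $\Theta(\log\mu)$, which closes the gap left by Canetti and Irani, and it is exactly $1+\ln k$ when lengths are unrestricted. In the equal-length framework, we improved both known bounds.

Three questions remain. First, the optimal ratio for equal lengths lies between $1.721$ and $1.906$. What is its exact value?

Second, with unrestricted values, we have determined the dependence on $\Delta$ only up to a constant factor. What is the optimal coefficient of $\ln\Delta$?

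Finally, Lemma~\ref{lem:lower} holds for any number of machines, whereas Lemma~\ref{lem:convert} relies on there being a single incumbent. Which regular rules can be implemented without loss on several machines?

\end{document}
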